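\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\e}{\mathbf{e}}
\newcommand{\eo}{\bar{\mathbf{e}}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\mv}{\mathbf{m}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dK}{\mathcal{K}'}
\newcommand{\dk}{\delta_\kappa}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

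\title{Uniform convergence of discrete curvatures\\ without shape regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We approximate the principal curvatures of a smooth surface from the vertex stars of a net of curvature lines, with a uniform error bound that is independent of the angles and aspect ratios of the net and optimal up to an absolute factor. The only condition on the shape of the net is that vertices close to umbilics be surrounded by their neighbors. This condition cannot be omitted in general, but we show that it can be omitted if all umbilics are generic.
\end{abstract}

\section{Introduction}

A basic question of discrete differential geometry is how much of the curvature of a surface can be read off from an inscribed mesh. If one only uses a vertex and its direct neighbors, that is, a \emph{$1$-local} construction, then pointwise convergence is impossible on general meshes \citep{XXS}, even at highly symmetric vertices of valence four \citep{XX}.

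\citet{BPW} discovered that nets of curvature lines behave better. They divide integrated curvatures of ``Steiner-type'' by circumcentric areas and prove that the quotients approximate the principal curvatures with a uniform error $C(\K,\dK,\rho)\,\epsilon$, provided that $16\K\rho^2\epsilon\le1$. Here $\epsilon$ bounds the edge lengths, $\K$ and $\dK$ bound the shape operator and its covariant derivative, and the \emph{shape regularity} $\rho$ bounds both the ratios of edge lengths at a vertex and the reciprocal sines of the angles between consecutive edges. The dependence on $\rho$ excludes strongly anisotropic nets, and $\rho$ may become unbounded under refinement near umbilics. In experiments at the three generic types of umbilics, the same authors observed linear convergence nonetheless.

\paragraph*{Uniform convergence without shape regularity}
We remove $\rho$ from both the error bound and the sampling condition. Our approximations $k_1,k_2$ (Definition~\ref{def:k}) are again $1$-local. They are obtained by inverting the neighbors of a vertex in a sphere centered at that vertex. For global statements we order both $(k_1,k_2)$ and the principal curvatures $(\kappa_1,\kappa_2)$ by size, and we give each point of the surface the values $k_i$ of an intrinsically nearest vertex. We call a vertex $p$ \emph{surrounded} if it lies in the convex hull of the orthogonal projections of its neighbors to the tangent plane at $p$. We call a net \emph{$\epsilon$-fine} if its edges have length at most $\epsilon$ and every point of the surface is within intrinsic distance $\epsilon$ of a vertex.

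\begin{theorem}\label{thm:global}
Let $M$ be a smooth closed oriented surface immersed in $\mathbb{E}^3$, and let $\K\epsilon\le\frac14$. Consider an $\epsilon$-fine net of curvature lines on $M$ in which every vertex with $|\kappa_1-\kappa_2|\le6\dK\epsilon$ is surrounded. Then
\[
\sup_{p\in M}|k_i(p)-\kappa_i(p)|\le32\,\dK\epsilon\ ,\quad i=1,2\ .
\]
\end{theorem}

For surfaces whose umbilics are generic (lemon, star, or monstar; see Definition~\ref{def:generic}), no condition on the shape of the net is needed. Call a vertex \emph{exceptional} if it is an umbilic or an endpoint of an edge that has an umbilic in its interior. There are at most two exceptional vertices per umbilic.

\begin{theorem}\label{thm:generic}
Let $M$ be as above and assume that all of its umbilics are generic. Then there is $\epsilon_0>0$ such that \emph{every} $\epsilon$-fine net of curvature lines on $M$ with $\epsilon\le\epsilon_0$ satisfies
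\[
\sup_{p\in M}|k_i(p)-\kappa_i(p)|\le34\,\dK\epsilon\ ,\quad i=1,2\ ,
\]
where the $k_i$ are extended to $M$ from the non-exceptional vertices.
\end{theorem}

We comment on the scope of these results. The examples behind the negative statements are given in Section~\ref{sec:optimal}.

\begin{itemize}
\item The order $\dK\epsilon$ cannot be improved by any method that uses the vertices of the net, local or not. We have not tried to optimize the numerical constants.

\item The change of formula is needed: without shape regularity, the Steiner-type approximations fail to converge even on a triaxial ellipsoid. We do, however, improve their error estimate at vertices of valence four. For a suitable choice of edge, the error is at most $9\dK\epsilon+15\K^3R^2$, where $R\le\rho\epsilon$ is the larger circumradius of the two triangles involved (Theorem~\ref{thm:steiner}). Ratios of edge lengths thus play no role, angles only enter at second order, and neither term can be omitted.

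\item On general surfaces, no $1$-local construction converges at all vertices that are not surrounded. \citet[Section~3.1]{BPW} rely on the stronger property that vertex stars project injectively to the tangent plane. They present this as a consequence of their sampling condition, but Proposition~\ref{prop:lower}(b) shows that it should be counted among the hypotheses.

\item As in the earlier work, the vertices have to lie exactly on a smooth net of curvature lines. In addition, since degenerate stars need not reveal which side of $M$ is the positive one, we use a rough normal direction to fix the signs of the $k_i$. It has no influence on their absolute values.
\end{itemize}

\paragraph*{Alternative approaches}
Polynomial fitting gives pointwise estimates when the interpolation problem is well conditioned \citep{CP}, but the five points of a vertex star of valence four do not determine a $2$-jet. Curvature measures converge in an integrated sense \citep{CM}. Generalized shape operators yield pointwise estimates after averaging over regions that contain many vertices \citep{HP}, and corrected curvature measures use a field of normals as additional input \citep{LRTC}. For $1$-local curvatures on nets of curvature lines, we know of no earlier improvement of the estimate of \citet{BPW}.

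Several of our tools come from elsewhere. The distinction between vertices with small and large $|\kappa_1-\kappa_2|/\epsilon$, and the bound on geodesic curvatures in the latter case, are taken from \citet[Section~3.3]{BPW}. Inversion at a vertex is used by \citet{Bob} for the discrete Willmore energy. Circles through a vertex and two neighbors appear in the method of \citet{CS}, and the quantity $\n\cdot\e^*$ below is the normal curvature estimate of \citet{Tau}. Circumradii are known to govern the approximation of gradients and normals on degenerate triangles \citep{KT,KS}.

\section{Discrete curvatures from inverted vertex stars}

Throughout, $M$ is as in Theorem~\ref{thm:global}, with unit normal field $\n_M$ and shape operator $S=-d\n_M$. A \emph{net of curvature lines} is a finite cell decomposition of $M$ whose edges are smoothly embedded arcs with distinct endpoints, everywhere tangent to eigenvectors of $S$, and whose non-umbilical vertices have valence four. This includes the nets of \citet{BPW}. The edges at a non-umbilical vertex leave in the four oriented principal directions, so that opposite edges continue each other smoothly.

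\subsection{Discrete curvatures}

We fix a vertex $p$, place it at the origin, and write $\n=\n_M(p)$. For a curved edge $e$ at $p$, the \emph{edge vector} $\e$ is the position of its other endpoint, and $\ell$ denotes the largest of the lengths $\|\e\|$. If $p$ has valence four, we denote its edges by $e,f,\bar e,g$ in counterclockwise order. In local statements, $\kappa_1$ is the principal curvature at $p$ along $e,\bar e$, and $\kappa_2$ is the one along $f,g$.

\paragraph*{Inverted edge vectors}
For $\x\ne0$ let
\[
\x^*=\frac{2\x}{\|\x\|^2}\ ,\qquad\text{so that}\qquad
\|\e^*-\f^*\|=\frac{2\|\e-\f\|}{\|\e\|\,\|\f\|}\ .
\]
The sphere through $p$ with unit normal $\N$ at $p$ and curvature $k$ is mapped to the plane $\N\cdot\x=k$. In particular, $\n\cdot\e^*$ is the curvature of the sphere that touches $M$ at $p$ and passes through $\e$. We have to estimate these heights without knowing $\n$.

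At a vertex of valence four, the \emph{diagonals} $[\e^*,\eo^*]$ and $[\f^*,\g^*]$ are parallel to the tangents at $p$ of the circles through $p$ and two opposite neighbors. In favorable cases they determine a good normal.

\begin{definition}[crosslike vertex]
A vertex is \emph{crosslike} if it has valence four, both diagonals meet the closed ball of radius $1/\ell$ around the origin, and the angle between their directions lies in $[\frac\pi3,\frac{2\pi}3]$.
\end{definition}

At the other vertices we use the polytope
\[
P=\conv\{\e^*\}+\conv\big(\{0\}\cup\{\w_{\e\f}\}\big)\ ,\qquad
\w_{\e\f}=\frac{\max(\|\e\|,\|\f\|)}{50\,\|\e-\f\|}\,(\e^*-\f^*)\ ,
\]
where $\e$ runs through all edge vectors at $p$ and $(\e,\f)$ through all ordered pairs of distinct ones. The distance from the origin to $\conv\{\e^*\}$, if positive, is the curvature of the smallest ball that has $p$ on its boundary and contains all neighbors of $p$. The second summand is only needed for Theorem~\ref{thm:generic}. Note that the normal line $\mathbb{R}\n$ meets $P$ whenever $p$ is surrounded, since each $\e^*$ is a positive multiple of $\e$.

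To fix signs, let $\nu$ be any unit vector with $\angle(\nu,\n)\le\frac\pi6$. In the setting of \citet{BPW}, the normal of any triangle of the vertex star will do.

\begin{definition}[principal curvature approximations]\label{def:k}
If $p$ is crosslike, let $\N$ be the unit vector orthogonal to both diagonals with $\N\cdot\nu\ge0$, and put
\[
k_1(p)=\N\cdot\e^*\ ,\qquad k_2(p)=\N\cdot\f^*\ .
\]
Otherwise, let $\x$ be the point of $P$ closest to the origin, and put
\[
k_1(p)=k_2(p)=\begin{cases}\phantom{-}\|\x\|&\text{if }\nu\cdot\x\ge0\ ,\\-\|\x\|&\text{if }\nu\cdot\x<0\ .\end{cases}
\]
\end{definition}

\paragraph*{Curvatures of Steiner-type}
We also recall the approximations studied by \citet{BPW}. We call a vertex of valence four \emph{unfolded} if each of $\e\times\f$, $\f\times\eo$, $\eo\times\g$, $\g\times\e$ has a positive inner product with $\n$. Let $\alpha_f$ and $\alpha_g$ be the angles opposite to $\e$ in the triangles $(0,\e,\f)$ and $(0,\g,\e)$. Let $\theta$ be the angle between the normals of these triangles, counted as positive if the triangles bend towards their normals. Then $\kappa_2$ is approximated by $k_\e/(2A_\e)$, where
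\begin{equation}\label{eq:steiner}
k_\e\in\Big\{\theta\|\e\|,\ \ 2\sin\tfrac\theta2\,\|\e\|,\ \ 2\tan\tfrac\theta2\,\|\e\|\Big\}\ ,\qquad
A_\e=\tfrac14(\cot\alpha_f+\cot\alpha_g)\|\e\|^2\ .
\end{equation}
To choose between $\e$ and $\eo$, we compare the inverted triangles $T_\e=\conv\{\e^*,\f^*,\g^*\}$ and $T_{\eo}=\conv\{\eo^*,\f^*,\g^*\}$, instead of maximizing the circumcentric area $A_\e$.

\subsection{Local error estimates}

\paragraph*{Constants and sampling condition}
Let $\K$ and $\dK$ be the maxima over $M$ of the operator norms $\|S\|$ and $\|\nabla_\vv S\|$, $\|\vv\|=1$. The ordered principal curvatures are $\dK$-Lipschitz. We write $\dk=\kappa_2-\kappa_1$, evaluated at $p$ unless stated otherwise. In local statements, $\epsilon$ only needs to bound the lengths of the curved edges at $p$, and we assume
\begin{equation}\label{eq:sampling}
\K\epsilon\le\tfrac14\ .
\end{equation}

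\begin{theorem}[Local error estimate]\label{thm:local}
Let $p$ be a vertex of a net of curvature lines that satisfies \eqref{eq:sampling}.
\begin{itemize}
\item[(a)] If $|\dk|>6\dK\epsilon$, then $p$ is crosslike and $|k_i(p)-\kappa_i(p)|\le\dK\epsilon$ for $i=1,2$.
\item[(b)] If $p$ is crosslike or $\mathbb{R}\n$ meets $P$, then $|k_i(p)-\kappa_i(p)|\le31\dK\epsilon$ for $i=1,2$.
\end{itemize}
\end{theorem}

\begin{theorem}[Local error estimate, Steiner-type]\label{thm:steiner}
Let $p$ be an unfolded vertex of valence four that satisfies \eqref{eq:sampling}, labeled so that $T_\e$ is at least as close to the origin as $T_{\eo}$. Suppose that the triangles $(0,\e,\f)$ and $(0,\g,\e)$ have circumradius at most $R$, where $\K R\le\frac1{16}$. Then $A_\e>0$, and for each choice of $k_\e$ in \eqref{eq:steiner},
\[
\Big|\frac{k_\e}{2A_\e}-\kappa_2\Big|\le9\,\dK\epsilon+15\,\K^3R^2\ .
\]
Moreover, every vertex with $\K\epsilon\le\frac1{16}$ and $|\dk|>24\dK\epsilon$ is unfolded, and there the conclusion holds for both choices of the edge, with $R=\epsilon$.
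\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Theorem~\ref{thm:local} applies at every vertex. Ordering the pairs $(k_1,k_2)$ and $(\kappa_1,\kappa_2)$ by size does not increase the larger of the two errors. Passing from a point of $M$ to a nearest vertex changes $\kappa_i$ by at most $\dK\epsilon$.
\end{proof}

\section{Proof of local error estimates}

We first locate the inverted edge vectors relative to the normal and the principal directions (Section~\ref{sec:inverted}). Either they all have nearly the same height, or they lie close to the principal axes. After that, both local estimates reduce to elementary geometry (Sections~\ref{sec:approx} and~\ref{sec:steiner}).

\paragraph*{Basic assumptions}
In this section, $p=0$ is a vertex of a net of curvature lines, \eqref{eq:sampling} holds, and $H=\frac12(\kappa_1+\kappa_2)$ is the mean curvature at $p$.

\subsection{Estimates for inverted edge vectors}\label{sec:inverted}

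\begin{proposition}\label{prop:inverted}
Under our basic assumptions the following hold.
\begin{itemize}
\item[(a)] Every edge at $p$ satisfies $|\n\cdot\e^*|\le1.05\,\K$.
\item[(b)] If $|\dk|\le6\dK\epsilon$, then $|\n\cdot\e^*-H|\le3.5\,\dK\epsilon$ for every edge, and $|\n\cdot\x-H|\le4\dK\epsilon$ for all $\x\in P$.
\item[(c)] If $|\dk|>6\dK\epsilon$, put $G=3\dK/(2|\dk|)\le1/(4\epsilon)$. Let $\vv_1$ be the unit tangent with which $e$ leaves $p$, and let $\vv_2=\n\times\vv_1$. Then
\[
\vv_1\cdot\e^*\ge\frac{1.95}\epsilon\ ,\qquad|\vv_2\cdot\e^*|\le1.05\,G\ ,\qquad|\n\cdot\e^*-\kappa_1|\le0.35\,\dK\epsilon\ .
\]
The corresponding estimates hold for the other three edges.
\end{itemize}
\end{proposition}

We need a comparison of chords with arcs and a comparison of $M$ with its tangent spheres.

\begin{lemma}\label{lem:chord}
If $q,q'\in M$ have intrinsic distance $d\le2\epsilon$, then $d\le1.02\,\|q-q'\|$.
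\end{lemma}

\begin{proof}
A shortest geodesic has curvature at most $\K$ as a space curve. Projection to its tangent at the midpoint gives $\|q-q'\|\ge\int_{-d/2}^{d/2}\cos(\K s)\,ds\ge d\,(1-\K^2d^2/24)\ge\frac{95}{96}d$.
\end{proof}

For $\kappa\in\mathbb{R}$, consider the function $u_\kappa(\x)=\n\cdot\x-\frac\kappa2\|\x\|^2$ on $M$. It satisfies
\begin{equation}\label{eq:height}
\n\cdot\e^*-\kappa=\frac{2u_\kappa(\e)}{\|\e\|^2}\ .
\end{equation}

\begin{lemma}\label{lem:sphere}
Let $\gamma$ be a unit speed curve on $M$ with $\gamma(0)=p$ and $\|(S-\kappa)\gamma'(s)\|\le a+bs$ for all $s$. Then, at $\gamma(s)$,
\[
\|\operatorname{grad}u_\kappa\|\le as+\tfrac12bs^2\qquad\text{and}\qquad|u_\kappa|\le\tfrac12as^2+\tfrac16bs^3\ .
\]
\end{lemma}

\begin{proof}
The gradient of $u_\kappa$ on $M$ is the tangential part of $\rv(\x)=\n-\kappa\x-\n_M(\x)$. We have $\rv(p)=0$, $u_\kappa(p)=0$, and $(\rv\circ\gamma)'=(S-\kappa)\gamma'$. Now integrate twice.
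\end{proof}

Finally, let $\tv$ be the unit tangent of a curvature line, let $J\tv=\n_M\times\tv$, and let $\kappa^g$ be its geodesic curvature. Differentiating $S\tv\cdot J\tv=0$ along the curve gives the classical relation
\begin{equation}\label{eq:geodesic}
(S\tv\cdot\tv-SJ\tv\cdot J\tv)\,\kappa^g=(\nabla_\tv S)\tv\cdot J\tv\ .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:inverted}]
(a) Apply Lemma~\ref{lem:sphere} with $\kappa=0$, $a=\K$, $b=0$ to a shortest geodesic from $p$ to the endpoint of $e$. Then use \eqref{eq:height}, Lemma~\ref{lem:chord}, and $1.02^2\le1.05$.

(b) For $\kappa=H$, Lemma~\ref{lem:sphere} applies to every geodesic from $p$, with $a=3\dK\epsilon$ and $b=\dK$. As before we obtain $|\n\cdot\e^*-H|\le1.05\,(3+\frac13)\dK\epsilon=3.5\,\dK\epsilon$.

Now let $\e,\f$ be distinct edge vectors with $\|\f\|\le\|\e\|$. Along a shortest geodesic between the two neighbors, the distance from $p$ is at most the sum of their distances from $p$, hence at most $\min(2\epsilon,\,2.04\|\e\|)$. Thus $\|\operatorname{grad}u_H\|\le8.16\,\dK\epsilon\|\e\|$ on this geodesic, whose length is at most $1.02\|\e-\f\|$. It follows that
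\begin{align*}
|\n\cdot(\e^*-\f^*)|
&\le\frac{2|u_H(\e)-u_H(\f)|}{\|\e\|^2}+\frac{2|u_H(\f)|}{\|\f\|^2}\cdot\frac{\|\e\|^2-\|\f\|^2}{\|\e\|^2}\\
&\le(17+7)\,\dK\epsilon\,\frac{\|\e-\f\|}{\|\e\|}\ .
\end{align*}
Hence $|\n\cdot\w_{\e\f}|\le\frac12\dK\epsilon$, which gives the estimate on $P$.

(c) Along $e$, the principal curvatures differ by at least $|\dk|-2\dK\epsilon\ge\frac23|\dk|$. So $e$ contains no umbilic, and $|\kappa^g|\le G$ by \eqref{eq:geodesic}. Let $L\le\epsilon$ be the length of $e$. Its curvature in space is at most $\sqrt{\K^2+G^2}\le\sqrt2/(4\epsilon)$, so that
\[
\vv_1\cdot\e\ge\int_0^L\Big(1-\frac{s^2}{16\epsilon^2}\Big)ds\ge\frac{47}{48}L\ .
\]
This gives the first estimate, as well as $L^2\le1.05\|\e\|^2$. Along a curvature line we have $(J\tv)'=-\kappa^g\tv$ in $\mathbb{E}^3$. Therefore $|\vv_2\cdot\tv(s)|=|(\vv_2-J\tv(s))\cdot\tv(s)|\le Gs$ and $|\vv_2\cdot\e|\le\frac12GL^2$, which gives the second estimate. The third follows from \eqref{eq:height} and Lemma~\ref{lem:sphere}, applied to $e$ itself with $\kappa=\kappa_1$, $a=0$, $b=\dK$.
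\end{proof}

We record a consequence of (c). In that case each inverted edge vector is within distance
\begin{equation}\label{eq:axis}
1.05\sqrt{\K^2+G^2}\le0.38/\epsilon
\end{equation}
of its principal axis, and opposite ones lie on opposite sides of the origin. Hence each diagonal passes within distance $1.05\sqrt{\K^2+G^2}$ of the origin. Moreover, the edge vectors and the diagonals make angles of at most $\arctan(0.38/1.95)<12^\circ$ with their principal axes.

\subsection{Estimates for the principal curvature approximations}\label{sec:approx}

We treat the two cases of Definition~\ref{def:k} in turn.

\begin{lemma}\label{lem:cross}
Let $p$ be crosslike. Suppose that $\n\cdot\e^*$ and $\n\cdot\eo^*$ are within $\eta$ of a number $h_1$, and that $\n\cdot\f^*$ and $\n\cdot\g^*$ are within $\eta$ of a number $h_2$. Then $|k_i-h_i|\le2.7\,\eta$.
\end{lemma}

\begin{proof}
The $i$th diagonal contains a point $\x_i$ with $\|\x_i\|\le1/\ell$, while its endpoints have norm at least $2/\ell$. So its length is at least $2\sqrt3/\ell$, and its unit direction $\tv_i$ satisfies $|\n\cdot\tv_i|\le\eta\ell/\sqrt3$. Since $|\tv_1\cdot\tv_2|\le\frac12$, the projection $\n'$ of $\n$ to the span of $\tv_1,\tv_2$ satisfies
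\[
\|\n'\|^2\le2\big((\n\cdot\tv_1)^2+(\n\cdot\tv_2)^2\big)\le\tfrac43\eta^2\ell^2\ .
\]
By Proposition~\ref{prop:inverted}(a), the same holds with $1.05\,\K$ in place of $\eta$, whence $\|\n'\|<\frac12$. The line $\mathbb{R}\N$ is thus within $\frac\pi6$ of $\n$, and $\N\cdot\nu\ge0$ forces $\N\cdot\n>0$. Consequently $\|\N-\n\|\le\sqrt2\,\|\n'\|\le1.7\,\eta\ell$. Since $k_i=\N\cdot\x_i$ and $|\n\cdot\x_i-h_i|\le\eta$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:hull}
Suppose that $p$ is not crosslike, that $\mathbb{R}\n$ meets $P$, and that $|\n\cdot\x-H|\le\eta$ for all $\x\in P$. Then $|k_i-H|\le7\eta$.
\end{lemma}

\begin{proof}
Let $\x$ be the point of $P$ closest to the origin. Comparison with a point of $P\cap\mathbb{R}\n$ gives $\|\x\|\le|H|+\eta$, and clearly $\|\x\|\ge|\n\cdot\x|\ge|H|-\eta$. If $k_iH\ge0$, the error is therefore at most $\eta$. Otherwise, let $\sigma$ be the sign of $H$. Then $\sigma\nu\cdot\x\le0$, so $\x$ makes an angle of at least $\frac\pi3$ with $\sigma\n$, and
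\[
|H|-\eta\le\sigma\n\cdot\x\le\tfrac12(|H|+\eta)\ .
\]
Thus $|H|\le3\eta$ and $|k_i-H|\le2|H|+\eta\le7\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
If $|\dk|>6\dK\epsilon$, then $p$ is crosslike by the discussion following \eqref{eq:axis}, since $\ell\le\epsilon$. Lemma~\ref{lem:cross} with $h_i=\kappa_i$ and $\eta=0.35\,\dK\epsilon$ proves (a).

For (b) we may now assume $|\dk|\le6\dK\epsilon$, so that $|\kappa_i-H|\le3\dK\epsilon$. By Proposition~\ref{prop:inverted}(b), we can apply either Lemma~\ref{lem:cross} with $h_i=H$ or Lemma~\ref{lem:hull}, in both cases with $\eta=4\dK\epsilon$. This gives $|k_i-H|\le28\,\dK\epsilon$.
\end{proof}

\subsection{Estimates for curvatures of Steiner-type}\label{sec:steiner}

\begin{proof}[Proof of Theorem~\ref{thm:steiner}]
We compare both $\kappa_2$ and $k_\e/(2A_\e)$ with the curvature $k$ of the sphere through $0,\e,\f,\g$.

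\emph{Choice of the edge.} We claim that in both parts of the theorem, $T_\e$ contains a point $\x$ with $\|\x\|\le0.1/R$.

At an unfolded vertex, the four angles between consecutive projected edge vectors lie in $(0,\pi)$ and add up to $2\pi$. The two angles next to $\e$, or the two next to $\eo$, add up to at least $\pi$. Hence $\mathbb{R}\n$ meets $T_\e\cup T_{\eo}$. By Proposition~\ref{prop:inverted}(a), the closer triangle is within $1.05\,\K\le0.1/R$ of the origin.

In the second part, the discussion following \eqref{eq:axis} shows that $p$ is unfolded and that the angles between consecutive edge vectors lie between $66^\circ$ and $114^\circ$. The circumradii are then at most $\epsilon/(2\cos57^\circ)<\epsilon$. Since $\K,G\le1/(16\epsilon)$, the diagonal $[\f^*,\g^*]$ passes within $0.1/\epsilon$ of the origin. This proves the claim.

\emph{The sphere.} Let $\cv_f$ be the circumcenter of $(0,\e,\f)$. Then $\cv_f\cdot\e^*=\cv_f\cdot\f^*=1$, so the line through $\e^*$ and $\f^*$ has distance $1/\|\cv_f\|\ge1/R$ from the origin. The same holds for $\g$. Thus $\x$ has distance at least $0.9/R$ from both lines, and in particular $T_\e$ is nondegenerate.

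Let $\lambda_e,\lambda_f,\lambda_g$ be the barycentric coordinates on the plane $\Pi$ of $T_\e$. The distance bounds say that $\|\nabla\lambda_f\|\le\lambda_f(\x)R/0.9$ and $\|\nabla\lambda_g\|\le\lambda_g(\x)R/0.9$. As the three gradients add up to zero,
\begin{equation}\label{eq:bary}
\|\nabla\lambda_e\|+\|\nabla\lambda_f\|+\|\nabla\lambda_g\|\le2.25\,R\ .
\end{equation}
Let $\N$ be the unit normal of $\Pi$ with $\N\cdot\n\ge0$, and let $k=\N\cdot\x$. By \eqref{eq:bary} and Proposition~\ref{prop:inverted}(a), the gradient on $\Pi$ of the height in direction $\n$ has norm
\[
\sin\angle(\N,\n)\le2.4\,\K R\le0.15\ .
\]
So $\Pi$ contains the point $h\n$ with $h=k/(\N\cdot\n)$, and $\|h\n-\x\|\le0.21/R$. From now on we evaluate the barycentric coordinates at $h\n$. By \eqref{eq:bary} they satisfy $|\lambda_e|+|\lambda_f|+|\lambda_g|\le1.5$. It follows that
\begin{equation}\label{eq:hk}
|k|\le|h|\le1.6\,\K\qquad\text{and}\qquad|h-k|\le|h|\sin^2\angle(\N,\n)\le10\,\K^3R^2\ .
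\end{equation}

\emph{Comparison with $\kappa_2$.} We use $h\n=\lambda_e\e^*+\lambda_f\f^*+\lambda_g\g^*$. If $|\dk|\le6\dK\epsilon$, then Proposition~\ref{prop:inverted}(b) gives $|h-\kappa_2|\le(1.5\cdot3.5+3)\dK\epsilon$. Otherwise, the $\vv_1$-component and Proposition~\ref{prop:inverted}(c) give $1.95\,|\lambda_e|/\epsilon\le1.5\cdot1.05\,G$. Hence $|\lambda_e\dk|\le1.5\,\dK\epsilon$, and the $\n$-component gives $|h-\kappa_2|\le(1.5\cdot0.35+1.5)\dK\epsilon$. In both cases,
\begin{equation}\label{eq:hkappa}
|h-\kappa_2|\le9\,\dK\epsilon\ .
\end{equation}

\emph{Positivity of the area.} Let $\uv_f,\uv_g$ be the unit vectors pointing from $\e^*$ to $\f^*,\g^*$. The point $k\N\in\Pi$ is within $0.1/R$ of $\x$, so $k\N-\e^*=a\uv_f+b\uv_g$ with $a,b>0$. The triangle $(0,\e^*,\f^*)$ is similar to $(0,\f,\e)$, so its angle at $\e^*$ is $\alpha_f$, and likewise for $\g$. Therefore
\[
\|\e^*\|(\cos\alpha_f+\cos\alpha_g)=(k\N-\e^*)\cdot(\uv_f+\uv_g)=(a+b)(1+\uv_f\cdot\uv_g)>0\ .
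\]
This means that $\alpha_f+\alpha_g<\pi$, that is, $A_\e>0$.

\emph{Comparison with $k_\e/(2A_\e)$.} The vector $\N-k\cv_f$ is orthogonal to $\e^*$ and $\f^*$. So $k\cv_f$ is the projection of $\N$ to the plane of $(0,\e,\f)$, and likewise for $\g$. Define $\phi\in[0,\frac\pi2)$ by $\sin\phi=1.6\,\K R\le0.1$. The oriented normals of both triangles are within $\phi$ of $\N$ or of $-\N$, and the latter is excluded because $p$ is unfolded. Hence $|\theta|\le2\phi$, and the unit bisector $\n_\e$ of the two normals is within $\phi$ of $\N$.

Let $\mv_f,\mv_g$ be the unit vectors orthogonal to $\e$ that point from this edge into the two triangles. Then $\mv_f+\mv_g=2\sin\frac\theta2\,\n_\e$ and $\N\cdot\mv_f=k\,\cv_f\cdot\mv_f=\frac k2\|\e\|\cot\alpha_f$, and likewise for $\g$. Adding up, we obtain
\[
2\sin\tfrac\theta2\,\|\e\|\,(\N\cdot\n_\e)=2A_\e\,k\ .
\]
For all three choices in \eqref{eq:steiner}, $k_\e/(2A_\e)$ therefore equals $k$ times a factor between $1$ and $\cos^{-2}\phi\le1+2.6\,\K^2R^2$. So it differs from $k$ by at most $5\,\K^3R^2$. Together with \eqref{eq:hk} and \eqref{eq:hkappa}, this completes the proof.
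\end{proof}

\section{Estimates near generic umbilics}

\begin{definition}[generic umbilic]\label{def:generic}
An umbilic is \emph{generic} if, at that point, (i) the covariant derivative of the trace-free part of $S$ is injective as a function of the direction of differentiation, and (ii) the cubic form $\tv\mapsto(\nabla_\tv S)\tv\cdot J\tv$ has only simple zeros on the unit circle.
\end{definition}

These are the conditions that define Darbouxian umbilics \citep[see][]{SG}, whose three types are the lemon, star, and monstar of \citet{BH}. We will not need the classification.

\begin{proposition}\label{prop:generic}
Assume that all umbilics of $M$ are generic. Then there is $\epsilon_0>0$ such that in every net of curvature lines with edge lengths at most $\epsilon_0$, each non-exceptional vertex is crosslike or has the property that $\mathbb{R}\n$ meets $P$.
\end{proposition}

The proof only uses the net within a few edge lengths of the vertex, so it also applies to nets that are given on a neighborhood of an umbilic. We argue by contradiction. We show that a bad vertex star has to collapse onto a curve, with one of its two curvature lines making a hairpin turn around the umbilic. The two ends of the hairpin then lie on a common transversal curvature line, and their difference supplies the direction that the collapsed star seems to lack.

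\paragraph*{Basic assumptions}
Suppose that there is a sequence of nets with $\epsilon\to0$ and of non-exceptional vertices $p$ that are not crosslike and for which $\mathbb{R}\n$ misses $P$. We suppress the index and pass to subsequences freely. The letter $C$ denotes positive constants that are independent of the index.

By Theorem~\ref{thm:local}(a), $|\dk(p)|\le6\dK\epsilon$, so we may assume that $p$ tends to an umbilic $p_0$. Let $r>0$ be the distance from $p$ to $p_0$. By (i), the umbilic is isolated, and near it $|\dk|$ is comparable to the distance from $p_0$. The four edges at $p$ may end at $p_0$, but they do not pass through it.

The projection of $P$ to $T_pM$ is compact and convex and misses the origin. So there is a unit vector $\Y\in T_pM$ with $\Y\cdot\x>0$ on $P$. Let $m>0$ be the least of the four numbers $\Y\cdot\e^*$. As $P$ contains every inverted edge vector plus or minus any $\w_{\e\f}$, and $\w_{\e\f}$ is at least $\frac1{100}$ times $\e^*-\f^*$, we have
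\begin{equation}\label{eq:separate}
|\Y\cdot\w_{\e\f}|<m\qquad\text{and}\qquad m\|\e\|^2\le2\,\Y\cdot\e\le101\,m\|\e\|^2
\end{equation}
for all distinct edge vectors $\e,\f$ at $p$.

We use orthogonal projection to $T_pM$ as a chart, with orthonormal coordinates $(x,y)$ such that $y(\x)=\Y\cdot\x$, and we assume that the coordinate frames converge. All points considered below are at distance $o(1)$ from $p$, where the chart distorts lengths by a factor $1+o(1)$. Along a unit speed curve, $\tau$ denotes a continuous polar angle of the projected tangent.

One of the four edges leaves $p$ at an angle $\tau_0\in[-\frac{3\pi}4,-\frac\pi4]$. Call it $f$. Since $y(\f)>0$, the angle $\tau$ reaches $0$ or $-\pi$ along $f$. After reversing the $x$-axis if necessary, it reaches $0$ first. We assume $\tau_0\to\tau_\infty$. Near $p_0$, let $\cF$ be the principal foliation that contains $f$ and $g$, and let $\cE$ be the other one.

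\paragraph*{The turning of curvature lines}
At distance $d$ from $p$, a unit speed curve satisfies $\tau'=\pm(1+O(d^2))\kappa^g+O(d)$, where the sign is the orientation of the chart. The first factor in \eqref{eq:geodesic} has opposite signs on $\cF$ and $\cE$, and the right hand side is within $O(d)$ of the same cubic form taken at $p$. Hence
\begin{equation}\label{eq:turning}
|\dk|\,\tau'=\beta(\tau)+O(d)\ \text{ on }\cF\ ,\qquad|\dk|\,\tau'=-\beta(\tau)+O(d)\ \text{ on }\cE\ .
\end{equation}
Here $\dk$ is evaluated along the curve, and $\beta$ is, up to sign, the cubic form of Definition~\ref{def:generic} at $p$. We have $\beta(\tau+\pi)=-\beta(\tau)$, and $\beta$ converges in $C^1$ to a function $\beta_\infty$ with only simple zeros.

We use \eqref{eq:turning} mainly through \emph{barriers}. There is a constant $C_0$ such that, on an arc within distance $d$ of $p$, a value $c$ with $|\beta(c)|>C_0d$ can be passed by $\tau$ in one direction only, namely the one given by the main term in \eqref{eq:turning}. In particular, every fixed $c$ with $\beta_\infty(c)\ne0$ is eventually a barrier.

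Condition (i) also ties directions to positions. There is an invertible $2\times2$ matrix $B$ such that, as $q\to p_0$, the angle $\tau$ of $\cF$ at $q\neq p_0$ satisfies, in our chart,
\begin{equation}\label{eq:position}
(\cos2\tau,\sin2\tau)=\frac{B(q-p_0)}{\|B(q-p_0)\|}+o(1)\ .
\end{equation}

\begin{lemma}\label{lem:m}
We have $\beta_\infty(0)=0$ and $\beta_\infty>0$ on $(\tau_\infty,0)$. Along $f$ we have $-\frac{7\pi}8\le\tau\le o(1)$. Moreover, $r=o(\|\f\|)$ and $m\le C$.
\end{lemma}

\begin{proof}
\emph{Lowest points.} By \eqref{eq:separate}, all four neighbors have $y>0=y(p)$. So on each of the smooth curves $e\cup\bar e$ and $f\cup g$, the function $y$ attains its minimum at an interior point. With the orientation for which $\tau=0$ at that point, we have $\tau'\ge0$ there. Let $q$ be such a point on $e\cup\bar e$, and let $d_q$ be its distance from $p$. Then \eqref{eq:turning} gives
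\begin{equation}\label{eq:lowest}
-o(1)\le\beta(0)\le Cd_q\ ,
\end{equation}
and hence $\beta_\infty(0)=0$.

\emph{The edge $f$.} Along $f$, every value in $(\tau_\infty,0)$ is passed upwards. So $\beta_\infty\ge0$ on this interval. As the zeros are simple, $\beta_\infty>0$ there and $\beta_\infty'(0)<0$. Thus $\beta$ has a zero $z\to0$, and $\beta'\le-1/C$ on a fixed neighborhood of $0$. In particular, \eqref{eq:lowest} implies $z\le Cd_q$.

Choose a barrier in $(-\frac{7\pi}8,\tau_\infty)$. The angle $\tau$ cannot pass it before reaching $0$, since it could not return. After reaching $0$, it is trapped between the barriers $\pm c$ for every small fixed $c>0$. Also, $z+CL$ is a barrier that cannot be passed upwards, where $L$ is the length of $f$ and $C$ is large. Hence
\[
-\tfrac{7\pi}8\le\tau\le z+CL\quad\text{along }f\ ,
\]
and $\tau=o(1)$ at the end of $f$. Since this range has length at most $\frac{7\pi}8+o(1)$, we have $L\le C\|\f\|$, and the polar angle of $\f$ lies in the same range. As $y(\f)>0$, this angle is $o(1)$, and $\frac m2\|\f\|^2\le y(\f)\le L(z+CL)$. We conclude that
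\begin{equation}\label{eq:mf}
m\|\f\|\le C(|z|+\|\f\|)\qquad\text{and}\qquad-C\|\f\|\le z\le Cd_q\ .
\end{equation}

Within distance $r/2$ of $p$ we have $|\tau'|\le C/r$. So $f$ has an initial piece of length $r/C$ on which $|\tau-\tau_0|\le\frac\pi8$ and $y$ drops by a fixed multiple of $r$. Afterwards $y$ rises at rate at most $o(1)$, and it ends up positive. Therefore $r=o(\|\f\|)$.

The endpoint of $f$ is thus seen from $p_0$ at polar angle $o(1)$, and there $\tau=o(1)$. By \eqref{eq:position},
\begin{equation}\label{eq:B}
B(1,0)\text{ is a positive multiple of }(1,0)\ .
\end{equation}

\emph{The bound on $m$.} If $d_q\le\|\f\|$, then \eqref{eq:mf} gives $m\le C$. So assume $d_q>\|\f\|$, and hence $r=o(d_q)$. At $q$, the foliation $\cE$ is horizontal, so $\cF$ is asymptotically vertical. By \eqref{eq:position} and \eqref{eq:B}, the point $q$ is seen from $p_0$, and hence from $p$, at polar angle $\pi+o(1)$.

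Follow $e\cup\bar e$ from $q$ in the direction $\tau=\pi$. On $\cE$, the main term in \eqref{eq:turning} equals $\beta(\tau-\pi)$, so $\tau$ is trapped between the barriers $\pi\pm c$ for every small $c>0$. This arc therefore moves away from $p$ until it ends at a neighbor, say $\e$. Its length and its distance from $p$ are bounded by $C\|\e\|$. In particular $\|\f\|<d_q\le C\|\e\|$, and $|z|\le C\|\e\|$ by \eqref{eq:mf}. For large $C$, the barriers $\pi+z\pm C\|\e\|$ now show that $\tau=\pi+O(\|\e\|)$ on the arc. Since $y(q)\le0$, we obtain $y(\e)\le C\|\e\|^2$, and \eqref{eq:separate} gives $m\le C$.
\end{proof}

\begin{lemma}\label{lem:hairpin}
We have $r=o(\|\g\|)$. For every $c>0$ there is $C$ such that $|\tau|\le c$ on both $f$ and $g$ beyond arc length $Cr$ from $p$.
\end{lemma}

\begin{proof}
The edge $g$ starts at the angle $\tau_0+\pi\in[\frac\pi4,\frac{3\pi}4]$. By Lemma~\ref{lem:m}, $\beta_\infty$ is negative on $(\tau_\infty+\pi,\pi)$ and positive on $(\tau_\infty,0)$. Hence $-o(1)\le\tau\le\frac{7\pi}8$ along $g$, and the length $L$ of $g$ is at most $C\|\g\|$.

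By \eqref{eq:separate} and $m\le C$, we have $0<y(\g)\le C\|\g\|^2$. So the polar angle of $\g$ is $o(1)$, and $\tau$ has to pass every value in $(0,\tau_\infty+\pi)$ downwards. Thus $\beta_\infty\le0$ on $(0,\pi)$. As the zeros are simple, $\beta_\infty<0$ on $(0,\pi)$ and $\beta_\infty>0$ on $(-\pi,0)$.

On an initial piece of $g$ of length $\min(L,r/C)$, the function $y$ increases at a rate bounded away from zero. Afterwards it decreases at rate at most $o(1)$. Since $y(\g)=o(L)$, it follows that $r=o(L)$.

Finally, at arc length $s$ on $f$ or $g$ we have $|\dk|\le C(r+s)$ and $|\tau|\le\frac{7\pi}8$. Whenever $|\tau|\ge c$, equation \eqref{eq:turning} therefore gives $|\tau|'\le-1/(C(r+s))$, with $C$ depending on $c$. Integration proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
The rest of the argument is symmetric in $f$ and $g$, so assume $\lambda=\|\f\|\le\|\g\|$. By the two lemmas, $r=o(\lambda)$, and the point at arc length $s\le2\lambda$ on $f$ or $g$ has coordinates $(s,0)+o(\lambda)$. Consider the rectangle
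\[
D=\{|x-\lambda|\le\lambda/2,\ |y|\le c\lambda\}\ ,
\]
with a small fixed $c>0$. It contains no umbilic. By \eqref{eq:position} and \eqref{eq:B}, the foliation $\cE$ is nearly vertical in $D$, and it is asymptotically vertical where $y=o(\lambda)$. So the leaf $\Gamma_f$ of $\cE$ in $D$ through the endpoint of $f$ runs from the bottom of $D$ to its top.

This leaf is covered by edges of the net, because it contains a vertex and because opposite edges continue each other at every vertex in $D$. Edges only meet at vertices, so $\Gamma_f$ contains no interior point of $g$. Since $g$ enters $D$ from the left and stays away from its top and bottom, it ends in $D$, on or to the left of $\Gamma_f$. As $\|\g\|\ge\lambda$, its endpoint has coordinates $(\lambda,0)+o(\lambda)$.

By the same argument, $f$ ends on or to the left of the leaf $\Gamma_g$ through the endpoint of $g$. Distinct leaves are disjoint, so $\Gamma_f=\Gamma_g$. Also $\f\ne\g$, since two edges cannot arrive at a non-umbilical vertex from the same direction.

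Consequently, $\f-\g$ has length $o(\lambda)$ and is asymptotically parallel to $\Y$. The differential of $\x\mapsto\x^*$ is a multiple of the reflection in $\x^\perp$, and the points of the segment $[\f,\g]$ are asymptotically orthogonal to $\Y$. So $\f^*-\g^*$ is asymptotically parallel to $\Y$ as well, and
\[
|\Y\cdot\w_{\f\g}|=(1+o(1))\|\w_{\f\g}\|=\frac{1+o(1)}{25\,\lambda}\to\infty\ .
\]
This contradicts \eqref{eq:separate}, because $m$ is bounded by Lemma~\ref{lem:m}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For small $\epsilon$, Proposition~\ref{prop:generic} and Theorem~\ref{thm:local}(b) bound the error at each non-exceptional vertex by $31\dK\epsilon$. There are finitely many umbilics. The exceptional vertices that belong to one of them, if any, are the umbilic itself or the two ends of a single edge. Since the net is connected on each component of $M$, every exceptional vertex is within $2\epsilon$ of a non-exceptional one when $\epsilon$ is small. So every point of $M$ is within $3\epsilon$ of a non-exceptional vertex, and we conclude as for Theorem~\ref{thm:global}.
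\end{proof}

\section{Optimality}\label{sec:optimal}

\paragraph*{Limits for arbitrary constructions}
Following the method of \citet{XXS}, we exhibit different surfaces that produce the same discrete data.

\begin{proposition}\label{prop:lower}
\begin{itemize}
\item[(a)] There is an absolute constant $c>0$ with the following property. Let $K,K',\epsilon>0$ with $K\epsilon\le\frac14$ and $K'\epsilon\le K$. Then there are two closed surfaces with $\K\le K$ and $\dK\le K'$, carrying $\epsilon$-fine nets of curvature lines with all vertices surrounded, such that the vertices, the combinatorics, and the normals at the vertices agree, while at some vertex a principal curvature differs by $cK'\epsilon$.
\item[(b)] There are arbitrarily small vertex stars of valence four and bounded shape regularity that occur in nets of curvature lines both on a sphere of radius $1$ and on a sphere of radius $2$.
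\end{itemize}
\end{proposition}

\begin{proof}
(a) By scaling, let $\epsilon=1$. On a sphere of curvature $\kappa=K/2$, take a net of equally spaced meridians and of parallels, with edges of length at most $\frac12$, that contains the equator but no other parallel within distance $\frac14$ of it. Fix a smooth function $\chi$ supported in $(-\frac14,\frac14)$ with $\chi(0)=\chi'(0)=0$ and $\chi''(0)=1$. Displace the sphere along its normal by $\mu\chi(s)$, where $s$ is the signed distance from the equator and $\mu=cK'\le cK$.

The result is a surface of revolution, so the displaced net consists of curvature lines. Vertices and their normals are unchanged, and the curvature of the meridians at the equator changes by $\mu$. In the displaced strip, $S$ and $\nabla S$ depend smoothly on $(s,\kappa,\mu)$ for $0\le\kappa\le\frac18$ and small $\mu$, where $\kappa=0$ corresponds to a plane. Hence $\|S-\kappa\,\mathrm{Id}\|$ and $\|\nabla S\|$ are at most an absolute constant times $\mu$. For small $c$, all requirements are met.

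(b) Let the two spheres intersect in a small circle, with their centers on the same side of its plane. Let $p$ and its four neighbors be the corners of a regular pentagon inscribed in this circle. On either sphere, join $p$ to its neighbors by geodesic arcs, and complete these to a fine cell decomposition without adding edges at $p$. Every curve on a sphere is a curvature line.
\end{proof}

By (a), any method errs by at least $\frac c2K'\epsilon$ on one of the two surfaces. By (b), any $1$-local method errs by at least $\frac14$ on one of the two spheres, so the assumption that vertices be surrounded cannot be removed from Theorem~\ref{thm:global}.

Information about the sign cannot be dispensed with either. If a surrounded vertex on a sphere and its neighbors lie on a great circle, then the reflection in the plane of this circle fixes these points and reverses the cyclic order of the edges. The same oriented star thus occurs for both orientations of the sphere.

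\paragraph*{Limits for curvatures of Steiner-type}

\begin{proposition}
The following hold for each choice of $k_\e$ in \eqref{eq:steiner}.
\begin{itemize}
\item[(a)] On a triaxial ellipsoid, there are arbitrarily fine nets of curvature lines with an unfolded, non-exceptional vertex at which the Steiner-type approximations of one principal curvature are arbitrarily close to zero, for both choices of the edge.
\item[(b)] Let $0<R\le\frac1{16}$. On the unit sphere, there are unfolded stars with $\epsilon\to0$ and circumradii at most $R$ such that, for every edge, $|k_\e/(2A_\e)|$ tends to a limit that is at least $1+R^2/8$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) We use Monge's description of the curvature lines \citep[see][]{SG}. The umbilics lie on an ellipse $\Gamma$ in a plane of symmetry $\Sigma$, at points where the curvature of $\Gamma$ has nonzero derivative. All curvature lines not contained in $\Gamma$ are closed and symmetric with respect to $\Sigma$. As a point of $\Gamma$ approaches an umbilic $p_0$, the curvature line that crosses $\Gamma$ there collapses onto an arc of $\Gamma$ on the other side of $p_0$.

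Take a fine net consisting of $\Gamma$ and finitely many closed curvature lines, and let $q',q$ be the ends of the edge through $p_0$. Add the two curvature lines that cross $\Gamma$ at points $p,p'$, where $q',p,p',p_0,q$ lie on $\Gamma$ in this order. The neighbors of $p$ are $p'$, $q'$, and two points $q_\pm$ that are mirror images in $\Sigma$. So $p$ is unfolded and non-exceptional.

Now let $p,p'\to p_0$, so that $q_\pm\to q$. The planes of the two triangles at the edge $pq_+$ both tend to $\Sigma$. Since $\Gamma$ is convex, in the limit the triangles lie on opposite sides of the chord $p_0q$. Hence $\theta\to0$. The angles opposite to $pq_+$ have limits in $(0,\pi)$, and these add up to $\pi$ only if the circle through $q',p_0,q$ touches $\Gamma$ at $p_0$. This is impossible, since a circle meets a short arc whose curvature has nonzero derivative at most three times, counted with multiplicity. So the circumcentric area has a nonzero limit, and the approximation tends to zero. The same holds for $pq_-$.

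(b) The unit sphere through the origin with center $\n=(0,0,1)$ is mapped to the plane $\n\cdot\x=1$. Let the inverted edge vectors be $(\pm a,\pm b,1)$, where $a,b>0$, $1+b^2=R^{-2}$, and $a\to\infty$. By symmetry it suffices to consider $\e^*=(a,b,1)$.

One adjacent triangle has circumradius $R$, unit normal $R\,(0,-1,b)$, and an acute angle opposite to $\e$. The other has circumradius $(1+a^2)^{-1/2}\to0$, and its normal tends to $\n$. Hence $2A_\e/\|\e\|\to R$ and $|\theta|\to\theta_0=\arcsin R$. The smallest of the three limits is
\[
\frac{2\sin(\theta_0/2)}{\sin\theta_0}=\frac1{\cos(\theta_0/2)}\ge1+\frac{R^2}8\ .\qedhere
\]
\end{proof}

\end{document}
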